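\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{MSS Codes: RAID-6 Codes with Optimal Rebuilding, Optimal Encoding and Minimum Strip Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A RAID-6 system with $k$ data disks can rebuild a failed disk by reading half of each surviving disk, but only if its strips have many rows. The MDR codes of Wang, Yin and Wang do so for $k+1$ of the $k+2$ disks, with the minimum number of XOR operations and strip size $2^k$. In this paper, we determine the minimum strip size exactly, for every $k\ge4$ and every finite field. Over $\F_2$ it is $2^{\lfloor k/2\rfloor+1}\lceil\log_2\lceil k/2\rceil\rceil$ in the setting of MDR codes, and $2^{\lceil k/2\rceil+1}\lceil\log_2\lfloor k/2\rfloor\rceil$ when all $k+2$ disks must be rebuilt optimally. Both values are attained by an explicit family, the Minimum Strip Size (MSS) codes, which also use the minimum of $k-1$ XORs per block in encoding and in rebuilding. Our lower bound holds for any number of parity disks. Over a fixed field, it exceeds the best previous bound for optimal-access codes by a factor of order $\log k$.
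\end{abstract}

\section{Introduction}

A RAID-6 system protects $k$ data disks against two failures with two parity disks. Most recoveries involve one disk only, and such a recovery has to read at least half of the surviving data \cite{dimakis}. We call a disk \emph{repair-optimal} if half is enough. Codes with many repair-optimal disks have two further costs: the arithmetic needed to encode and rebuild, and the \emph{strip size} $r$ (or sub-packetization), which is the number of blocks that a codeword places on each disk.

Wang, Yin and Wang \cite{mdr} minimized the first cost. Their binary MDR codes have $k+1$ repair-optimal disks and use $k-1$ XORs per parity block, with $r=2^k$. They left the minimum strip size open. Later binary codes have much shorter strips, but to our knowledge they have not been shown to reach the minimum XOR count, and their strip sizes exceed the known lower bounds by an unbounded factor.

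The two costs can be minimized together. Take $k=4$ for example. Index $8$ rows by $z\in\{0,1\}^3$, and let $z^{(t)}$ be $z$ with its $t$-th bit flipped. The data disks $\alpha_0,\alpha_1,\beta_0,\beta_1$ and the parity disks $\gamma_0,\gamma_1$ satisfy, for every $z$,
\begin{align*}
[\beta_0(z)+\beta_1(z)]+\alpha_0(z)+\alpha_1(z)+\gamma_{z_3}(z^{(3)})&=0,\\
[\beta_0(z)+\beta_1(z)]+\gamma_0(z)+\gamma_1(z)+\alpha_{z_1}(z^{(1)})+\beta_{z_2}(z^{(2)})&=0.
\end{align*}
The first equations give half of the parity blocks, and the second give the rest. Since the bracket is shared, this takes $3$ XORs per parity block. Disk $\alpha_\varepsilon$, $\beta_\varepsilon$ or $\gamma_\varepsilon$ is rebuilt from the four rows with $z_1=\varepsilon$, $z_2=\varepsilon$ or $z_3=\varepsilon$, respectively. Thus all six disks are repair-optimal with $8$ rows, whereas the MDR code has five such disks with $16$ rows.

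In this work, we consider linear codes over $\F_q$ with at least $n$ repair-optimal disks. Our contributions are as follows.

1) We prove that a RAID-6 code with $k\ge4$ satisfies
\begin{equation}\label{eq:main}
r\ \ge\ 2^{s}\,\lceil\log_q(k+1-s)\rceil,\qquad s=\lceil n/2\rceil .
\end{equation}
The logarithmic factor is new. So is one factor of $2$ when $n=k+2$ is odd. The bound extends to any number of parity disks (Theorem~\ref{thm:lower}).

2) We construct the MSS codes, which meet (\ref{eq:main}) with equality for all $q$, all $k\ge4$ and all $1\le n\le k+2$ (Theorem~\ref{thm:main}). For $n\le k+1$ they have a row parity disk.

3) We show that binary MSS codes need exactly $k-1$ XORs per block, both for encoding and for rebuilding any of the $n$ disks, and that both counts are minimum (Theorems~\ref{thm:enc} and~\ref{thm:rec}). The case $n=k+1$ therefore keeps the optimality properties of MDR codes while reducing the strip size from $2^k$ to its least possible value, $\Theta(2^{k/2}\log k)$. The case $n=k+2$ extends those properties to the last disk.

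Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:approach} proves the lower bound. Section~\ref{sec:construction} gives the construction, and Section~\ref{sec:xor} counts its XORs. Section~\ref{sec:discussion} discusses updates, field size and additional parity disks, and Section~\ref{sec:conclusion} concludes.

\section{Related Work}\label{sec:related}

Classical RAID-6 codes were designed for low computational cost, with $k-1$ XORs per parity block as the benchmark \cite{rdp,liberation}. Reed--Solomon codes can approach this benchmark asymptotically \cite{lin}. The Zigzag codes \cite{zigzag} and the binary codes of En Gad \emph{et al.} \cite{engad} instead make every data disk repair-optimal, with $r=2^{k-1}$. MDR codes \cite{mdr} combine the two goals. Their authors also announced a variant with $r=2^{k-1}$ and $k$ XORs per block; see also \cite{mdr2}.

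Over larger fields, strip sizes near $2^{k/2}$ are known. Wang, Tamo and Bruck \cite{long} obtained $r=2^{k/2}$ for the data disks, and Raviv, Silberstein and Etzion \cite{raviv} reduced the field size to $k/2+1$. For $N$ disks of which $m$ are parities, all disks can be made repair-optimal with $r=m^{\lceil N/m\rceil}$ \cite{yebarg,clay,ltt}. Writing a code over $\F_{2^w}$ in bits multiplies its strip size by $w$, so the order $2^{k/2}\log k$ was known to be achievable over $\F_2$. There are also transformations designed for binary codes \cite{houlee,lth,ma}. For RAID-6 they multiply the strip size of a base code, which is at least $\log_2(k+1)$, by $2^{\lceil k/2\rceil+1}$.

As for lower bounds, the exponential growth conjectured in \cite{mdr} follows from the work of Tamo, Wang and Bruck \cite{access}. The strongest bounds we know are due to Balaji, Vajha and Kumar \cite{bvk}. They proved $r\ge\min\{m^{\lceil n/m\rceil},m^{k-1}\}$ for $n\le N-1$. For $n=N$ their exponent is $\lceil(N-1)/m\rceil$, which they raise to $\lceil N/m\rceil$ under the assumption that all surviving disks read the same rows. These bounds do not involve the field, and their gap from the binary constructions is noted in \cite{ma}. Two neighboring problems are not treated here: minimizing only the data transmitted, for which shorter strips suffice \cite{wlhy}, and minimizing the repair cost at a fixed small strip size \cite{liuwu,wu}.

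Our work differs from the above in three respects. First, our lower bound depends on the field, and it needs no assumption on which rows are read. Second, for RAID-6 it is matched exactly by a construction. Third, the same construction has the minimum XOR count. Table~\ref{tab:comparison} gives a comparison. A dash means that we know of no proof that the code attains $k-1$ XORs per block.

\begin{table}[ht]
\centering
\caption{Comparison between repair-optimal RAID-6 codes, written over $\F_2$.}
\label{tab:comparison}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $n$ & Strip size & $k=8$ & $k=16$ & XORs\\ \hline
En Gad \emph{et al.} \cite{engad} & $k$ & $2^{k-1}$ & 128 & 32768 & ---\\ \hline
Raviv \emph{et al.} \cite{raviv}, $k$ even & $k$ & $2^{k/2}\lceil\log_2(k/2+1)\rceil$ & 48 & 1024 & ---\\ \hline
MSS codes & $k$ & $2^{\lceil k/2\rceil}\lceil\log_2(\lfloor k/2\rfloor+1)\rceil$ & 48 & 1024 & $k-1$\\ \hline\hline
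MDR codes \cite{mdr} & $k+1$ & $2^k$ & 256 & 65536 & $k-1$\\ \hline
MSS codes & $k+1$ & $2^{\lfloor k/2\rfloor+1}\lceil\log_2\lceil k/2\rceil\rceil$ & 64 & 1536 & $k-1$\\ \hline\hline
Ye and Barg \cite{yebarg} & $k+2$ & $2^{\lceil k/2\rceil+1}\lceil\log_2(k+2)\rceil$ & 128 & 2560 & ---\\ \hline
Transformations \cite{houlee,lth,ma} & $k+2$ & $\ge2^{\lceil k/2\rceil+1}\lceil\log_2(k+1)\rceil$ & $\ge128$ & $\ge2560$ & ---\\ \hline
MSS codes & $k+2$ & $2^{\lceil k/2\rceil+1}\lceil\log_2\lfloor k/2\rfloor\rceil$ & 64 & 1536 & $k-1$\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries and Notations}\label{sec:prelim}

\subsection{Array Codes and RAID-6}
Let $k,m\ge2$ and $N=k+m$. Disk $D_i$, $1\le i\le N$, stores a column vector $d_i\in\F_q^r$. Its entries are called \emph{blocks}, and their positions are called \emph{rows}. A code is the solution set of
\[
H_1d_1+H_2d_2+\cdots+H_Nd_N=0,
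\]
where each $H_i$ is an $mr\times r$ matrix. We always require the \emph{MDS property}: any $m$ of the $H_i$ together form a non-singular matrix. Any $m$ disks can then serve as the parity disks. We write $H=[H_1\ \cdots\ H_N]$.

A RAID-6 code is a code with $m=2$. It has a \emph{row parity} if $d_1+\cdots+d_{k+1}=0$ for all codewords, and then $D_{k+1}$ and $D_{k+2}$ are called the P disk and the Q disk.

\subsection{Repair and Computation}
A \emph{repair strategy} for $D_i$ specifies, for each $j\ne i$, a set $C_{j,i}$ of rows to be read from $D_j$, such that the blocks read determine $d_i$. The strategy is \emph{optimal} if it reads at most $(N-1)r/m$ blocks in total, and $D_i$ is \emph{repair-optimal} if it has such a strategy. In a binary code with a row parity, repairing the Q disk takes $kr$ reads \cite[Theorem 2]{mdr}. The row parity must therefore be given up if all $k+2$ disks are to be repair-optimal.

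For $q=2$, computations are straight-line programs in which each step XORs two available blocks. Copying is free.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$, and $e_a$ for the $a$-th unit vector. For a set $C$ of rows, $\F_q^C$ is the space of length-$r$ vectors that vanish outside $C$.

\section{The Parity-Check Matrix Approach}\label{sec:approach}

In this section, $m$ is arbitrary. The idea of the lower bound is that the rows read in common by several repairs carry a smaller MDS code. Over a small field, such a code cannot have very few rows.

\subsection{A Subspace Representation of Optimal Repair}
We begin with a standard description of optimal strategies.

\begin{lemma}\label{lem:repair}
Let $(C_{j,i})_{j\ne i}$ be an optimal strategy for $D_i$. Then $|C_{j,i}|=r/m$ for all $j\neq i$, and there is an $r$-dimensional space $W_i\subset\F_q^{mr}$ of row vectors such that

1) the map $y\mapsto yH_i$ is injective on $W_i$, and

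2) for every $m$-set $J\subset[N]\setminus\{i\}$, we have $W_i=\{y: yH_j\in\F_q^{C_{j,i}}\text{ for all }j\in J\}$.
\end{lemma}
\begin{IEEEproof}
As the code is linear, $d_i$ is a linear function of the blocks read. The resulting $r$ relations hold for all codewords, so they are combinations of the rows of $H$. Hence there is an $r\times mr$ matrix $X$ such that $XH_i=I$ and, for $j\ne i$, the columns of $XH_j$ outside $C_{j,i}$ are zero. Let $W_i$ be the row space of $X$. Then 1) holds.

By the MDS property, $y\mapsto(yH_j)_{j\in J}$ is a bijection. So the right side of 2) has dimension $\sum_{j\in J}|C_{j,i}|$. It contains $W_i$, so this sum is at least $r$. By optimality, the average of the sum over all $J$ is at most $r$. The sum therefore equals $r$ for every $J$, which proves 2). Since $N-1>m$, exchanging one element of $J$ shows that the numbers $|C_{j,i}|$ are all equal.
\end{IEEEproof}

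\subsection{A Lower Bound on the Strip Size}
Fix an optimal strategy for each repair-optimal disk. For a set $S$ of such disks and $j\notin S$, let $C_{j,S}=\bigcap_{i\in S}C_{j,i}$, where $C_{j,\emptyset}$ consists of all rows. Parts 1) and 2) of the next lemma are known \cite{access,bvk}, and we prove them because part 3) uses the same setup.

\begin{lemma}\label{lem:common}
Let $S$ be a set of at most $k-1$ repair-optimal disks. Then

1) $|C_{j,S}|$ has the same value $f(S)$ for all $j\notin S$;

2) $f(S)\le r/m^{|S|}$;

3) if $f(S)>0$, then $q^{f(S)}\ge k+1-|S|$.
\end{lemma}
\begin{IEEEproof}
Let $W_S=\bigcap_{i\in S}W_i$, with $W_\emptyset=\F_q^{mr}$. By Lemma~\ref{lem:repair}, for every $m$-set $J$ disjoint from $S$,
\begin{equation}\label{eq:iso}
y\mapsto(yH_j)_{j\in J}\quad\text{maps $W_S$ bijectively onto}\quad\prod_{j\in J}\F_q^{C_{j,S}}.
\end{equation}
Thus $\sum_{j\in J}|C_{j,S}|=\dim W_S$ for all such $J$. At least $m+1$ disks lie outside $S$, so 1) follows, and $\dim W_S=mf(S)$.

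For $i\in S$, the map $y\mapsto yH_i$ is injective on $W_S\subset W_i$. Its image lies in $\F_q^{C_{i,S\setminus\{i\}}}$, because $W_S\subset W_{S\setminus\{i\}}$. Hence $mf(S)\le f(S\setminus\{i\})$, and 2) follows by induction from $f(\emptyset)=r$.

For 3), write $f=f(S)$. Fix a set $J_0$ of $m-2$ disks outside $S$, and let
\[
W'=\{y\in W_S: yH_j=0\text{ for all }j\in J_0\}.
\]
For each of the $k+2-|S|$ disks $j\notin S\cup J_0$, let $W'_j=\{y\in W':yH_j=0\}$. Apply (\ref{eq:iso}) with $J=J_0\cup\{j,j'\}$, where $j\ne j'$. It shows that $\dim W'=2f$, $\dim W'_j=f$ and $W'_j\cap W'_{j'}=0$. Counting non-zero vectors, as in the classical bound for partial spreads, gives
\[
(k+2-|S|)(q^f-1)\le q^{2f}-1 .
\]
Dividing by $q^f-1$ proves 3).
\end{IEEEproof}

\begin{theorem}\label{thm:lower}
Suppose that a code over $\F_q$ has at least $n\ge1$ repair-optimal disks, and that $s=\lceil n/m\rceil\le k-1$. If $n=N$ and $N\equiv1\pmod m$, suppose also that $N>m(m+1)$. Then
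\[
r\ \ge\ m^s\,\lceil\log_q(k+1-s)\rceil .
\]
In particular, (\ref{eq:main}) holds for all $k\ge4$ and $1\le n\le k+2$.
\end{theorem}
\begin{IEEEproof}
Select $n$ repair-optimal disks. If some $s$ of them form a set $S$ with $f(S)>0$, parts 2) and 3) of Lemma~\ref{lem:common} give the bound. Assume from now on that there is no such set.

Take a disk $D_j$, which is unselected if $n<N$ and arbitrary if $n=N$. The selected disks $i\ne j$ give $n'=\min\{n,N-1\}$ sets $C_{j,i}$ of size $r/m$. By assumption, each row lies in at most $s-1$ of them. Hence
\[
n'\le m(s-1)\le n-1.
\]
This forces $n=N=mu+1$, where $u=s-1$. It also forces every row of every disk $D_j$ to lie in \emph{exactly} $u$ of the sets $C_{j,i}$.

Let $T$ be a set of $u-1$ disks, and let $j\notin T$. Each row in $C_{j,T}$ lies in exactly one further set $C_{j,i}$, so $f(T)=\sum_{i\notin T\cup\{j\}}f(T\cup\{i\})$. Equivalently,
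\[
f(T\cup\{j\})=\sum_{i\notin T}f(T\cup\{i\})-f(T).
\]
The right side does not depend on $j$. Thus exchanging one element of a $u$-set does not change $f$, and $f$ has a constant value $\varphi$ on all $u$-sets. The sets $C_{j,S}$ with $|S|=u$ and $j\notin S$ partition the rows of $D_j$. Therefore $r=\binom{mu}{u}\varphi$. In particular $\varphi>0$, so $\varphi\ge\lceil\log_q(k+1-s)\rceil$ by Lemma~\ref{lem:common}.

In the product $\binom{mu}{u}=\prod_{i=0}^{u-1}\frac{mu-i}{u-i}$, every factor is at least $m$. The hypothesis $N>m(m+1)$ gives $u\ge m+1$, so the last factor $(m-1)u+1$ is at least $m^2$. Hence $\binom{mu}{u}\ge m^{u+1}=m^s$, and the bound follows.

Finally, let $m=2$ and $k\ge4$. Then $s\le\lceil k/2\rceil+1\le k-1$, and an odd $N$ is at least $7$. So both hypotheses hold.
\end{IEEEproof}

\section{Construction of MSS Codes}\label{sec:construction}

Let $m=2$, $k\ge4$ and $1\le n\le k+2$, and put
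\[
s=\lceil n/2\rceil,\qquad p=k+1-s,\qquad w=\lceil\log_qp\rceil,\qquad r=2^sw.
\]
Here $p\ge\lfloor k/2\rfloor\ge2$, so $w\ge1$ and $q^{w-1}<p\le q^w$.

We start from a Reed--Solomon code with $p+1$ disks and $w$ rows. Then, $s$ times, we split one disk into two and double the number of rows. The splitting adapts the doubling step of MDR codes \cite{mdr}, and the use of one binary coordinate for two disks follows \cite{long,raviv}. Two further choices are needed: a matrix form of the base code that wastes no XOR, and a way to split the disk that would otherwise be the Q disk.

\subsection{The Base Code}
Let $\theta$ be a primitive element of $\F_{q^w}$, and let $\Tr$ be the trace from $\F_{q^w}$ to $\F_q$. Choose any $p$-set $\Lambda\subset\F_{q^w}$ that contains all $q^{w-1}$ elements of trace zero. In particular, $0\in\Lambda$. The elements of $\Lambda\cup\{\infty\}$ are called \emph{labels}. For $\lambda\in\F_{q^w}$, define the $w\times w$ matrix $M(\lambda)$ and the $2w\times w$ matrices $h_\lambda$, $h_\infty$ by
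\[
M(\lambda)_{b,a}=\Tr(\lambda\theta^{a-b}),\qquad
h_\lambda=\begin{bmatrix}I\\ M(\lambda)\end{bmatrix},\qquad
h_\infty=\begin{bmatrix}0\\ I\end{bmatrix}.
\]

\begin{lemma}\label{lem:base}
1) For distinct labels $\lambda,\mu$, the matrix $[h_\lambda\ h_\mu]$ is non-singular.

2) Let $q=2$ and $a\in[w]$. Join $\lambda,\mu\in\Lambda$ by an edge if $M(\lambda)e_a$ and $M(\mu)e_a$ differ in exactly one entry. The resulting graph is connected.
\end{lemma}
\begin{IEEEproof}
Any $w$ consecutive powers of $\theta$ form a basis of $\F_{q^w}$ over $\F_q$. Let $\lambda\ne0$ and $0\ne x\in\F_q^w$. Then $\xi=\lambda\sum_ax_a\theta^a$ is non-zero, and $M(\lambda)x$ has entries $\Tr(\xi\theta^{-b})$, $b\in[w]$. These are not all zero, as the trace form is non-degenerate. So $M(\lambda)$ is non-singular. Since $M(\lambda)-M(\mu)=M(\lambda-\mu)$, part 1) follows for finite labels, and it is clear when one label is $\infty$.

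It also follows that $\lambda\mapsto M(\lambda)e_a$ is a bijection from $\F_{2^w}$ to the cube $\F_2^w$. The $a$-th entry of $M(\lambda)e_a$ is $\Tr(\lambda)$. Hence the image of $\Lambda$ contains the whole facet $\{x:x_a=0\}$. This facet is connected, and every other vertex of the cube is adjacent to it.
\end{IEEEproof}

\subsection{Splitting the Disks}
Each label is given to a \emph{group} of one, two or three disks. Each disk carries a set of \emph{tags} $(t,\varepsilon)\in[s]\times\{0,1\}$, as follows.
\begin{itemize}
\item A \emph{single} has no tag.
\item A \emph{pair} owns one coordinate $t$. Its tag sets are $\{(t,0)\}$ and $\{(t,1)\}$.
\item A \emph{triple} owns two coordinates $t,t'$. Its tag sets are, in order, $\{(t,0)\}$, $\{(t,1),(t',0)\}$ and $\{(t,1),(t',1)\}$.
\end{itemize}
Every coordinate in $[s]$ is owned by exactly one group, so there are $(p+1)+s=k+2$ disks. Every disk in a pair or triple has exactly one \emph{private} tag, that is, a tag carried by no other disk.

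Let $\delta=1$ if $n=k+2$, and $\delta=0$ otherwise. The group of $\infty$ is a pair if $\delta=1$, and a single if $\delta=0$. This leaves $s-\delta$ coordinates for the $p$ finite labels. Since $2s\le k+2+\delta$, we have $s-\delta\le p+1$.
\begin{itemize}
\item If $s-\delta\le p$, then $s-\delta$ finite labels get pairs and the others get singles. There are $2s\ge n$ disks with tags.
\item If $s-\delta=p+1$, then one finite label gets a triple and the others get pairs. There are $k+1+\delta\ge n$ disks with tags.
\end{itemize}
If $\delta=1$, the parity disks are the two disks with label $\infty$. If $\delta=0$, the Q disk is the disk with label $\infty$, and the P disk is a disk with the fewest tags among the others.

Index the rows by $(z,a)\in\{0,1\}^s\times[w]$. Divide the $2r$ parity checks into \emph{layers} of size $2w$, indexed by $z\in\{0,1\}^s$. Let $v(\lambda,z,a)\in\F_q^{2r}$ be equal to $h_\lambda e_a$ in layer $z$ and zero elsewhere. Put $\lambda^*=\infty$ for $\lambda\in\Lambda$, and $\infty^*=0$. A tag $(t,\varepsilon)$ \emph{agrees} with $z$ if $z_t=\varepsilon$. As before, $z^{(t)}$ is $z$ with bit $t$ flipped.

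The MSS code is defined as follows. If $D_i$ has label $\lambda$ and tag set $T_i$, the column of $H_i$ for row $(z,a)$ is
\begin{equation}\label{eq:column}
c_i(z,a)=v(\lambda,z,a)+\sum_{(t,\varepsilon)\in T_i:\ z_t\ne\varepsilon}v(\lambda^*,z^{(t)},a).
\end{equation}
The example in the introduction is the case $q=2$, $k=4$, $n=6$.

Two properties can be read off from (\ref{eq:column}). Fix a row $(z,a)$ and a group with label $\lambda$.

P1) Exactly one disk of the group has all its tags agreeing with $z$. Its column is $v(\lambda,z,a)$.

P2) If $D_i$ is in the group and has private tag $(t,\varepsilon)$, then another disk $D_j$ of the group, the \emph{mate} of $D_i$ at $z$, satisfies
\[
c_i(z,a)-c_j(z,a)=\pm v(\lambda^*,z^{(t)},a).
\]
Indeed, the two disks of a pair are mates of each other, and so are the last two disks of a triple. The mate of the first disk of a triple is the disk whose tag on $t'$ agrees with $z$. In each case, the links between disks and their mates connect the group.

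\begin{theorem}\label{thm:main}
The MSS code is a RAID-6 code in which every disk with a tag is repair-optimal, and it has a row parity if $n\le k+1$. Consequently, for $k\ge4$ and $1\le n\le k+2$, the minimum strip size of a RAID-6 code over $\F_q$ with at least $n$ repair-optimal disks is exactly
\[
2^{\lceil n/2\rceil}\,\big\lceil\log_q\big(k+1-\lceil n/2\rceil\big)\big\rceil .
\]
For $n\le k+1$, the minimum is the same among codes with a row parity.
\end{theorem}
\begin{IEEEproof}
First, we show that $[H_i\ H_j]$ is non-singular for $i\neq j$. Suppose that the two disks have different labels $\lambda,\mu$. Then $T_i\cup T_j$ has at most one tag on each coordinate. Order the $z$ by the number of tags of $T_i\cup T_j$ that disagree with $z$. Each term of the sum in (\ref{eq:column}) lies in a layer where this number is smaller by one. So $[H_i\ H_j]$ is block triangular with diagonal blocks $[h_\lambda\ h_\mu]$, which are non-singular by Lemma~\ref{lem:base}.

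Suppose that both disks have label $\lambda$. It is enough to show that their columns span all the vectors $v(\lambda^*,z,a)$. By (\ref{eq:column}) they then span all $v(\lambda,z,a)$ too, and these two families form a basis by Lemma~\ref{lem:base}. For a pair, or for the last two disks of a triple, this is immediate from (P2). For the disks of a triple with tag sets $\{(t,0)\}$ and $\{(t,1),(t',\varepsilon)\}$, the difference of the columns for row $(z,a)$ is
\[
\begin{cases}
\pm v(\lambda^*,z^{(t)},a) & \text{if } z_{t'}=\varepsilon,\\
\pm v(\lambda^*,z^{(t)},a)-v(\lambda^*,z^{(t')},a) & \text{if } z_{t'}\ne\varepsilon.
\end{cases}
\]
The first line gives the required vectors in all layers whose bit $t'$ equals $\varepsilon$. These include the last term of the second line, which then gives the remaining layers. This proves the MDS property.

Second, let $D_i$ have label $\lambda$ and private tag $(t,\varepsilon)$. Let $Z=\{z:z_t=\varepsilon\}$, and let $\pi$ be the projection onto the $r$ parity checks in the layers of $Z$. For $z\notin Z$, a term of (\ref{eq:column}) lies in a layer of $Z$ only if it comes from the tag $(t,\varepsilon)$. Therefore
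\begin{equation}\label{eq:unread}
\pi c_j(z,a)=0\quad(j\ne i),\qquad \pi c_i(z,a)=v(\lambda^*,z^{(t)},a)\qquad\text{for } z\notin Z,
\end{equation}
where we identify a vector supported on the layers of $Z$ with its projection. So the columns of $\pi H_i$ include every $v(\lambda^*,z,a)$ with $z\in Z$. Modulo these, its other columns are the $v(\lambda,z,a)$ with $z\in Z$. Hence $\pi H_i$ is non-singular, and
\begin{equation}\label{eq:repair}
\pi H_id_i=-\sum_{j\ne i}\pi H_jd_j
\end{equation}
determines $d_i$. By (\ref{eq:unread}), the right side involves only the $r/2$ rows with $z\in Z$ of each surviving disk. Thus $D_i$ is repair-optimal.

Finally, let $n\le k+1$. The columns of the Q disk, and all terms of the sums in (\ref{eq:column}), have the form $v(\infty,\cdot,\cdot)$. They vanish on the first $w$ checks of each layer. These checks therefore say that, in each row, the blocks of the other $k+1$ disks sum to zero. The statements on the minimum now follow from Theorem~\ref{thm:lower}.
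\end{IEEEproof}

\section{Achieving the Minimum Computational Overhead with MSS Codes}\label{sec:xor}

In this section $q=2$. Both encoding and rebuilding solve a system $K_0x_0=K_1x_1$ for $x_0$, where $K_0$ is non-singular. Let $V$ be the set of distinct columns of $[K_0\ K_1]$. We say that $K_0$ \emph{generates} $V$ if $V$ can be listed, beginning with the columns of $K_0$, so that each later vector is the sum of two earlier ones. The following lemma is an instance of the transposition principle for linear circuits (see \cite{bcs}).

\begin{lemma}\label{lem:xor}
Suppose that $L=K_0^{-1}K_1$ has size $\rho\times\nu$ and has no zero row or column. Computing $x\mapsto Lx$ takes at least $\nu+|V|-2\rho$ XORs. If $K_0$ generates $V$, this number suffices.
\end{lemma}
\begin{IEEEproof}
See the appendix, where the schedule is given explicitly.
\end{IEEEproof}

To apply this to MSS codes, let $Z$ be either $\{0,1\}^s$ or a half $\{z:z_t=\varepsilon\}$. Let $\pi$ be the projection onto the layers of $Z$, and put
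\[
V_Z=\{\pi c_j(z,a): j\in[k+2],\ z\in Z,\ a\in[w]\}.
\]
By (P1), $V_Z$ contains $v(\lambda,z,a)$ for all labels $\lambda$, all $z\in Z$ and all $a$. Call $A\subset V_Z$ \emph{closed} if it contains every element of $V_Z$ that is the sum of two elements of $A$.

\begin{lemma}\label{lem:closed}
Let $D_i$ have label $\mu$. If a closed set $A$ contains $\pi c_i(z,a)$ and $v(\mu^*,z,a)$ for all $z\in Z$ and $a\in[w]$, then $A=V_Z$.
\end{lemma}
\begin{IEEEproof}
Throughout, $z$ ranges over $Z$. Call a label $\lambda$ \emph{available} if $A$ contains all $v(\lambda,z,a)$. Suppose that $\lambda^*$ is available. By (P2), the projected columns of a disk with label $\lambda$ and its mate are equal or differ by an element of $A$. Hence, for each row $(z,a)$,
\begin{equation}\label{eq:allnone}
\text{$A$ contains all or none of the projected columns of the group of $\lambda$.}
\end{equation}
By hypothesis $\mu^*$ is available, so (\ref{eq:allnone}) and (P1) show that $\mu$ is available. One of $\mu,\mu^*$ is $\infty$, and the other lies in $\Lambda$.

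If $\lambda,\lambda'\in\Lambda$ and $M(\lambda)e_a+M(\lambda')e_a=e_b$, then
\[
v(\lambda',z,a)=v(\lambda,z,a)+v(\infty,z,b).
\]
By the connectivity in Lemma~\ref{lem:base}, every label is therefore available. Now (\ref{eq:allnone}) applies to every group, and (P1) gives $A=V_Z$.
\end{IEEEproof}

\subsection{Encoding Complexity}
The lower bound in the next theorem is the familiar one \cite{rdp,liberation}. Our claim is that it can be met at the minimum strip size.

\begin{theorem}\label{thm:enc}
A binary MSS code can be encoded with $2(k-1)r$ XORs, that is, $k-1$ per parity block. No binary RAID-6 code can be encoded with fewer XORs per parity block.
\end{theorem}
\begin{IEEEproof}
For any binary RAID-6 code, let $K_0$ and $K_1$ be the parts of $H$ that belong to the parity disks and to the data disks. By the MDS property, the columns of $H$ are distinct, and the $r\times r$ sub-matrices of $L$ that link a data disk to a parity disk are non-singular. So Lemma~\ref{lem:xor} applies with $\rho=2r$, $\nu=kr$ and $|V|=(k+2)r$, and its bound is $2(k-1)r$.

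For an MSS code, take $Z=\{0,1\}^s$, so that $V=V_Z$. Let $A$ be the smallest closed set containing the columns of $K_0$. We must show that $A=V$. If $\delta=0$, the columns of the Q disk are the vectors $v(\infty,z,a)$, and Lemma~\ref{lem:closed} applies to the P disk. If $\delta=1$, then by (P2) every $v(0,z,a)$ is the sum of two parity columns, and so lies in $A$. Since $\infty^*=0$, Lemma~\ref{lem:closed} applies to either parity disk.
\end{IEEEproof}

\subsection{Recovery Complexity}
\begin{theorem}\label{thm:rec}
In a binary MSS code, every disk with a tag can be rebuilt with $(k+1)r/2$ reads and $(k-1)r$ XORs. No optimal repair strategy of a binary RAID-6 code can be carried out with fewer than $k-1$ XORs per lost block.
\end{theorem}
\begin{IEEEproof}
Consider any optimal strategy for a disk $D_i$ in any binary RAID-6 code. It reads $\nu=(k+1)r/2$ blocks. A linear relation among them is given by a vector $y$ with $yH_i=0$ and $yH_j\in\F_2^{C_{j,i}}$ for $j\ne i$, and Lemma~\ref{lem:repair} forces $y=0$. So the blocks read take all possible values, and there is a unique $r\times\nu$ matrix $L$ that maps them to $d_i$.

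With $X$ as in the proof of Lemma~\ref{lem:repair}, $L$ consists of the columns $C_{j,i}$ of the matrices $XH_j$. For two surviving disks, $X[H_j\ H_{j'}]$ has rank $r$, so their $r$ columns in $L$ are independent. Thus $L$ has no zero row, and its columns are non-zero and distinct. By Lemma~\ref{lem:xor}, at least $2\nu-2r=(k-1)r$ XORs are needed.

For an MSS code, let $D_i$ have label $\mu$ and private tag $(t,\varepsilon)$, and use (\ref{eq:repair}). Here $K_0=\pi H_i$, and $K_1$ consists of the columns $\pi c_j(z,a)$ with $j\ne i$ and $z\in Z$. Every column of $K_0$ also occurs in $K_1$:
\begin{itemize}
\item For $z\notin Z$, we have $\pi c_i(z,a)=v(\mu^*,z^{(t)},a)$ by (\ref{eq:unread}). By (P1), this is a column of a disk with label $\mu^*\ne\mu$.
\item For $z\in Z$, the column $\pi c_i(z,a)$ equals that of the mate of $D_i$, by (P2) and $z^{(t)}\notin Z$.
\end{itemize}
Hence $V=V_Z$ and $|V|=\nu$. The columns of $K_0$ are exactly the vectors required in Lemma~\ref{lem:closed}, so $K_0$ generates $V$. By Lemma~\ref{lem:xor}, $2\nu-2r=(k-1)r$ XORs suffice.
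\end{IEEEproof}

For $n=k+2$, the theorem covers both parity disks. By comparison, the Q disk of an MDR code is rebuilt in \cite{mdr} with $kr$ reads and $2(k-1)$ XORs per block.

\section{Discussions}\label{sec:discussion}

\subsection{Update Disk I/O}
The number of parity blocks that depend on a data block is the number of terms needed to express its column by the parity columns. In an MSS code, this is at most $w+4$.

Indeed, if $\delta=0$, a data disk has at most two tags and the P disk has at most one. Their columns for the same row thus differ by a combination of at most $w+3$ columns of the Q disk. If $\delta=1$, a data column is $v(0,z,a)$ plus a combination of at most $w+2$ vectors $v(\infty,\cdot,\cdot)$. The former needs two parity columns by (P2), and each of the latter is a parity column by (P1).

So the worst-case update cost is $O(\log k)$, against an average of $(k+7)/4$ for MDR codes \cite{mdr}. This gain is asymptotic; for small $k$, the MDR average is below our bound.

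\subsection{Strip Size and Field Size}
For $q=2$ and $n=k+1$, the minimum strip sizes for $k=4,5,6,7,8$ are $8,16,32,32,64$. The computer search in \cite{mdr} found the value $8$ for $k=4$ and the lower bound $14$ for $k=5$. The pattern $2^{k-1}$ seen there continues up to $k=6$ and then fails.

Theorem~\ref{thm:main} can also be read as a statement about fields: strip size $2^s$ is possible if and only if $q\ge k+1-s$. For even $k$ and $n=k$, this shows that the field size $k/2+1$ of \cite{raviv} cannot be reduced. For even $k$ and $n=k+2$, the exact threshold is $q\ge k/2$.

\subsection{More Parity Disks}
Let $m\ge3$, $n=N>m\cdot\max\{m+1,7\}$, $s=\lceil N/m\rceil$ and $w=\lceil\log_q(k+1-s)\rceil$. Then the minimum strip size over $\F_q$ satisfies
\[
m^sw\ \le\ r_{\min}\ \le\ m^s(w+1).
\]
To see this, note that $s\ge8$ and $N\ge m(s-1)+1$, so $k+1-s\ge(m-1)(s-2)\ge ms/2$. In particular $s\le k-1$, and Theorem~\ref{thm:lower} gives the lower bound. Ye and Barg \cite{yebarg} construct codes with $N$ repair-optimal disks and strip size $m^s$ over every field with at least $ms$ elements. Since $q^{w+1}\ge2(k+1-s)\ge ms$, we may take their code over $\F_{q^{w+1}}$ and write it over $\F_q$. This gives the upper bound.

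The lower bound also shows that, for fixed $m$, strip size $m^s$ requires a field of size linear in $N$.

\section{Conclusion}\label{sec:conclusion}
We determined the minimum strip size of linear RAID-6 codes with $k\ge4$ data disks and any prescribed number of repair-optimal disks, over every finite field. The MSS codes attain it, and over $\F_2$ they also minimize the number of XORs in encoding and in optimal rebuilding. Our results are counts of reads and operations; we have not measured running times or optimized the recovery from two failures. For three or more parity disks, the exact minimum strip size and the minimum XOR count remain open.

\begin{thebibliography}{99}
\bibitem{dimakis} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, 2010.
\bibitem{mdr} Y. Wang, X. Yin, and X. Wang, ``MDR codes: A new class of RAID-6 codes with optimal rebuilding and encoding,'' \emph{IEEE J. Sel. Areas Commun.}, 2014; arXiv:1310.2381.
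\bibitem{rdp} P. Corbett \emph{et al.}, ``Row-diagonal parity for double disk failure correction,'' in \emph{Proc. USENIX FAST}, 2004.
\bibitem{liberation} J. S. Plank, ``The RAID-6 Liberation codes,'' in \emph{Proc. USENIX FAST}, 2008.
\bibitem{lin} S.-J. Lin, A. Alloum, and T. Y. Al-Naffouri, ``RAID-6 Reed--Solomon codes with asymptotically optimal arithmetic complexities,'' in \emph{Proc. IEEE PIMRC}, 2016.
\bibitem{zigzag} I. Tamo, Z. Wang, and J. Bruck, ``Zigzag codes: MDS array codes with optimal rebuilding,'' arXiv:1112.0371.
\bibitem{engad} E. En Gad, R. Mateescu, F. Blagojevic, C. Guyot, and Z. Bandic, ``Repair-optimal MDS array codes over GF(2),'' arXiv:1302.4129.
\bibitem{mdr2} Y. Wang, X. Yin, and X. Wang, ``Two new classes of two-parity MDS array codes with optimal repair,'' \emph{IEEE Commun. Lett.}, 2016.
\bibitem{long} Z. Wang, I. Tamo, and J. Bruck, ``Long MDS codes for optimal repair bandwidth,'' in \emph{Proc. IEEE ISIT}, 2012.
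\bibitem{raviv} N. Raviv, N. Silberstein, and T. Etzion, ``Constructions of high-rate minimum storage regenerating codes over small fields,'' arXiv:1505.00919.
\bibitem{yebarg} M. Ye and A. Barg, ``Explicit constructions of optimal-access MDS codes with nearly optimal sub-packetization,'' \emph{IEEE Trans. Inf. Theory}, 2017.
\bibitem{clay} B. Sasidharan, M. Vajha, and P. V. Kumar, ``An explicit, coupled-layer construction of a high-rate MSR code with low sub-packetization level, small field size and all-node repair,'' preprint, 2016.
\bibitem{ltt} J. Li, X. Tang, and C. Tian, ``A generic transformation to enable optimal repair in MDS codes for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, 2018.
\bibitem{houlee} H. Hou and P. P. C. Lee, ``Binary MDS array codes with optimal repair,'' arXiv:1809.04380.
\bibitem{lth} J. Li, X. Tang, and C. Hollanti, ``A generic transformation for optimal node repair in MDS array codes over $\F_2$,'' arXiv:1901.06067.
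\bibitem{ma} L. Ma, Q. T. Sun, S. Liu, and L. Zhou, ``Generic construction of optimal-access binary MDS array codes with smaller sub-packetization,'' arXiv:2511.09251.
\bibitem{access} I. Tamo, Z. Wang, and J. Bruck, ``Access versus bandwidth in codes for storage,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{bvk} S. B. Balaji, M. Vajha, and P. V. Kumar, ``On lower bounds on sub-packetization level of MSR codes and on the structure of optimal-access MSR codes achieving the bound,'' arXiv:1710.05876.
\bibitem{wlhy} N. Wang, G. Li, S. Hu, and M. Ye, ``Constructing MSR codes with subpacketization $2^{n/3}$ for $k+1$ helper nodes,'' arXiv:2208.04159.
\bibitem{liuwu} H. Liu and H. Wu, ``Linear exact repair in MDS array codes: A general lower bound and its attainability,'' arXiv:2604.04519.
\bibitem{wu} H. Wu, ``Optimal repair bandwidth and repair I/O of $(n,n-2,2)$ MDS array codes,'' arXiv:2605.10508.
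\bibitem{bcs} P. B\"urgisser, M. Clausen, and M. A. Shokrollahi, \emph{Algebraic Complexity Theory}. Springer, 1997.
\end{thebibliography}

\appendix[Proof of Lemma 4]
Multiplying by $K_0^{-1}$, we may assume that $K_0=I$ and $K_1=L$. Then $V$ consists of the $\rho$ unit vectors and $|V|-\rho$ other vectors, each of which is a column of $L$.

\emph{Lower bound.} Take a program with $G$ XORs, none of them unused. View it as a directed acyclic graph with $\nu+G$ nodes, one for each input and each XOR. It has $2G$ wires into the XORs and $\rho$ output wires. Every node has an outgoing wire; for the inputs, this is because $L$ has no zero column.

For a node $g$, let $\phi(g)\in\F_2^\rho$ record, for each output, the parity of the number of paths from $g$ to that output. For an input node, $\phi(g)$ is the corresponding column of $L$. Moreover, $\phi(g)$ is a sum with one term for each wire leaving $g$. The term is $\phi(g')$ for a wire into a node $g'$, and $e_b$ for the $b$-th output wire. So all the vectors $\phi(g)$ can be computed from the unit vectors, in reverse order, with
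\[
(2G+\rho)-(\nu+G)=G+\rho-\nu
\]
vector additions. Each of the $|V|-\rho$ non-unit vectors of $V$ must be the result of one of these additions. Hence $G\ge\nu+|V|-2\rho$.

\emph{Upper bound.} Keep a register $R_v$ for each $v\in V$, initially zero. Add each input block to the register of its column, so that $\sum_vR_v\,v=Lx$. Then go through the non-unit vectors of the list in reverse order. If $v=v'+v''$, where $v'$ and $v''$ come earlier, add $R_v$ to $R_{v'}$ and to $R_{v''}$, and discard $R_v$. This preserves $\sum_vR_v\,v$. At the end, the registers of the unit vectors hold the entries of $Lx$.

The procedure makes $\nu+2(|V|-\rho)$ additions into registers. Every register receives at least one of them. For a non-unit vector, this is because it is a column of $L$. For a unit vector, it is because $L$ has no zero row. The first addition into each register is a copy, so the number of XORs is $\nu+2(|V|-\rho)-|V|=\nu+|V|-2\rho$. \hfill$\blacksquare$

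\end{document}
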